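\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of Convergence to Equilibrium\\
for a Diffuse Interface Model of Tumor Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the long-time dynamics of a tumor growth model in which a Cahn--Hilliard equation is coupled with a reaction-diffusion equation for a nutrient, and a medication enters as a decaying source. Cavaterra, Rocca and Wu proved that every global weak solution tends to a single equilibrium at a polynomial rate. We give a short, self-contained proof of their theorem. The energy is uniformly convex up to finitely many Fourier modes. Only these modes have to be followed in time, and the finite-dimensional \L ojasiewicz inequality controls them. Convergence and its rate come from the same differential inequality, without compactness of the orbit or a study of its $\omega$-limit set. The argument also allows a slower decay of the source and improves the rates.
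\end{abstract}

\section{Introduction}

Diffuse interface models describe a tumor and its host tissue as two phases separated by a thin layer. They typically couple a Cahn--Hilliard equation with an equation for a nutrient. We consider a model of this kind that goes back to \cite{HZO}. Given a smooth, bounded and connected open set $\Omega\subset\R^d$, $d=2,3$, it reads
\begin{align}
&\phi_t-\Delta\mu=P(\phi)(\sigma-\mu) &&\text{in }\Omega\times(0,\infty),\label{p1}\\
&\mu=-\Delta\phi+F'(\phi) &&\text{in }\Omega\times(0,\infty),\label{p2}\\
&\sigma_t-\Delta\sigma=-P(\phi)(\sigma-\mu)+u &&\text{in }\Omega\times(0,\infty),\label{p3}
\end{align}
with the boundary and initial conditions
\begin{equation}\label{ini}
\partial_\nu\phi=\partial_\nu\mu=\partial_\nu\sigma=0\ \text{ on }\partial\Omega\times(0,\infty),\qquad \phi(0)=\phi_0,\quad\sigma(0)=\sigma_0 .
\end{equation}
Here $\phi$ is the tumor fraction, $\mu$ its chemical potential and $\sigma$ the nutrient. The data are a potential $F$, usually a double well, a proliferation function $P$ and a medication $u$. The free energy is
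\[
\E(\phi,\sigma)=\int_\Omega\Big(\frac12|\nabla\phi|^2+F(\phi)+\frac12\sigma^2\Big)\dx .
\]

For $u=0$, well-posedness and the existence of a global attractor were established in \cite{FGR}. The control problem with a source was treated in \cite{CGRS}, and attractors in the presence of chemotaxis in \cite{GY}. For analytic $F$ and a decaying source, Cavaterra, Rocca and Wu \cite[Theorem~3.1]{CRW} showed that each weak solution converges to one equilibrium, and they estimated the rate.

Their proof follows Simon's method \cite{Simon}. It first bounds the orbit in $H^3\times H^1$, describes the $\omega$-limit set and covers it by finitely many balls. On these balls it applies an extension of the nonlocal \L ojasiewicz--Simon inequality of \cite{WGZ}. Convergence then follows from an integrability lemma of \cite{FS}. The rate is obtained separately, from a decay lemma, a dyadic summation and further energy estimates for the distance to the limit.

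It is now known that part of this regularity can be avoided. Chill and Mildner \cite{CM} need only compactness in the ambient Hilbert space for autonomous semiconvex gradient flows. Grasselli and Poiatti \cite{GP} treat Cahn--Hilliard equations with singular potential by means of the energy inequality; see also \cite{GOPW}. The method of \cite{GP} still uses precompactness of the orbit, the $\omega$-limit set, an infinite-dimensional gradient inequality and the lemma of \cite{FS}, together with a splitting into good and bad times.

Our aim is to prove the theorem of \cite{CRW} directly from the finite-dimensional \L ojasiewicz inequality. Three observations make this possible.
\begin{description}
\item[1. Convexity of the high modes.] The energy becomes uniformly convex when finitely many modes are penalized. This gives, in a few lines, a gradient inequality that requires closeness to an equilibrium \emph{in those modes only} (Lemma~\ref{LS}). One limit point of the orbit is then enough. The same convexity transfers the rate from the low modes to the $H^1\times L^2$ norm.
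\item[2. The energy at the final mass.] We insert the final value of the total mass into the energy. The source then acts only on quantities controlled by the dissipation, so its contribution is quadratic. A single differential inequality yields both convergence and its rate.
\item[3. A logarithmic estimate for $\mu$.] One application of the uniform Gronwall argument to $\log(1+\|\mu-\mu_\infty\|_{L^2}^2)$ gives the same rate for $\mu$ in $L^2$ and for $\phi$ in $H^2$.
\end{description}

Several ingredients are borrowed. The functional $\Upsilon$ below is the one used in \cite{WGZ,CRW}. Reduction to finite dimensions is Simon's idea \cite{Simon}, and its convex form is classical in critical point theory \cite{Amann}. Our reduced function is a partial Moreau envelope; \L ojasiewicz exponents of envelopes and partial minima are studied in \cite{LP,YLP}. Correcting the energy by a tail integral of the forcing is standard \cite{HT,CJ,BH}, and the trapping argument is due to \L ojasiewicz. The contribution here is the way these ideas are combined.

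Section~2 contains the assumptions and the well-posedness result. The convergence theorem is stated and proved in Section~3. Section~4 shows that the same argument gives the Lyapunov stability of local minimizers. The Appendix proves the gradient inequality and, for completeness, well-posedness. No result of \cite{CRW} is used.

\section{Preliminaries}

\subsection{Notations and assumptions}

Let $H=L^2(\Omega)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Let $V=H^1(\Omega)$, with $\|v\|_V^2=\|v\|^2+\|\nabla v\|^2$, and let $W=\{v\in H^2(\Omega):\partial_\nu v=0\}$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\ov v$ for the mean of $v$. We use the embedding $V\subset L^6(\Omega)$, the compact embeddings of $W$ into $V$ and $C(\ov\Omega)$, and Agmon's inequality
\begin{equation}\label{agmon}
\|v\|_\infty^2\le C\|v\|_V\|v\|_{H^2}.
\end{equation}
Constants $C$ may change from line to line and never depend on $t$.

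The basic assumptions are those of \cite{CRW}, with positive constants $\alpha_i$.
\begin{itemize}
\item[\textbf{(P1)}] $P\in C^2(\R)$, $P\ge0$ and $|P'(s)|\le\alpha_1(1+|s|^{q-1})$ for some $q\in[1,4]$.
\item[\textbf{(F1)}] $F=F_0+F_1$ with $F_0,F_1\in C^5(\R)$ and, for some $r\in[2,6)$,
\[
|F_1''(s)|\le\alpha_2,\quad \alpha_3(1+|s|^{r-2})\le F_0''(s)\le\alpha_4(1+|s|^{r-2}),\quad F(s)\ge\alpha_5|s|-\alpha_6 .
\]
\item[\textbf{(U1)}] $u\in L^2(0,T;H)$ for every $T>0$.
\end{itemize}
In particular,
\begin{equation}\label{growth}
F''(s)\ge-\alpha_2,\qquad P(s)+|F''(s)|\le C(1+s^4).
\end{equation}
If $\phi\in W$ and $\mu=-\Delta\phi+F'(\phi)$, testing with $-\Delta\phi$ gives $\|\Delta\phi\|^2\le\|\mu\|\|\Delta\phi\|+\alpha_2\|\nabla\phi\|^2$. Hence
\begin{equation}\label{ell}
\|\phi\|_{H^2}\le C(\|\mu\|+\|\phi\|_V).
\end{equation}

\subsection{Well-posedness}

A \emph{global weak solution} is a triple $(\phi,\mu,\sigma)$ such that, for every $T>0$,
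\begin{align*}
&\phi\in L^\infty(0,T;V)\cap L^2(0,T;W\cap H^3(\Omega))\cap H^1(0,T;V'),\qquad \mu\in L^2(0,T;V),\\
&\sigma\in L^\infty(0,T;H)\cap L^2(0,T;V)\cap H^1(0,T;V').
\end{align*}
It satisfies \eqref{p1} and \eqref{p3} in $V'$, with the Neumann Laplacian, \eqref{p2} almost everywhere, and the initial conditions. We denote the reaction term by $R$ and the dissipation by $D^2$:
\[
R=P(\phi)(\sigma-\mu),\qquad D=\Big(\|\nabla\mu\|^2+\|\nabla\sigma\|^2+\int_\Omega P(\phi)(\sigma-\mu)^2\dx\Big)^{1/2}.
\]

\begin{proposition}\label{wp}
Assume \textbf{(P1)}, \textbf{(F1)}, \textbf{(U1)}, and let $\phi_0\in V$, $\sigma_0\in H$. Then \eqref{p1}--\eqref{ini} has a unique global weak solution. It satisfies
\[
(\phi,\sigma)\in C([0,\infty);V\times H),\qquad \phi\in C((0,\infty);W)\cap H^1_{\rm loc}((0,\infty);H),
\]
and $\phi\in C([0,\infty);W)$ if $\phi_0\in W$. For every $c\in\R$, the functions $\E(\phi,\sigma)$ and $\|\mu-c\|^2$ are locally absolutely continuous on $(0,\infty)$, and
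\begin{align}
&\ddt\E(\phi,\sigma)+D^2=(u,\sigma),\label{en}\\
&\frac12\ddt\|\mu-c\|^2+\|\phi_t\|^2=\big(\phi_t,\,R+F''(\phi)(\mu-c)\big).\label{enmu}
\end{align}
\end{proposition}

Identity \eqref{enmu} is the time derivative of \eqref{p2} tested with $\mu-c$, combined with $-\Delta\mu=R-\phi_t$. The proposition is essentially known: see \cite[Theorems 1--3]{FGR} for $u=0$ and \cite[Theorem 2.1]{CGRS} for smoother initial data. Since we need a source and finite energy data together, we include the Galerkin proof in Section~\ref{appwp}.

\section{Long-time Dynamics}

In this section we also assume the following.
\begin{itemize}
\item[\textbf{(P2)}] $P>0$ on $\R$.
\item[\textbf{(F2)}] $F$ is real analytic on $\R$.
\item[\textbf{(U2)}] $u:[0,\infty)\to H$ is measurable and $\sup_{t\ge0}(1+t)^{2+\gamma}\|u(t)\|<\infty$ for some $\gamma>0$.
\end{itemize}

\begin{theorem}[Convergence to equilibrium]\label{main}
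Assume \textbf{(P1)}, \textbf{(P2)}, \textbf{(F1)}, \textbf{(F2)}, \textbf{(U2)}, and let $\phi_0\in V$, $\sigma_0\in H$. Then \eqref{p1}--\eqref{ini} has a unique global weak solution, and
\[
\lim_{t\to\infty}\big(\|\phi(t)-\phi_\infty\|_{H^2}+\|\sigma(t)-\sigma_\infty\|+\|\mu(t)-\mu_\infty\|\big)=0,
\]
where $\phi_\infty\in W$ and the constants $\mu_\infty,\sigma_\infty$ satisfy
\begin{equation}\label{sta}
\begin{gathered}
-\Delta\phi_\infty+F'(\phi_\infty)=\mu_\infty,\qquad \sigma_\infty=\mu_\infty=\ov{F'(\phi_\infty)},\\
\int_\Omega(\phi_\infty+\sigma_\infty)\dx=\int_\Omega(\phi_0+\sigma_0)\dx+\int_0^\infty\!\!\int_\Omega u\dx\dt .
\end{gathered}
\end{equation}
Moreover, there is $\theta\in(0,\frac12)$, depending only on $\phi_\infty$, $F$ and $\Omega$, such that with $\lambda=\min\{\frac{\theta}{1-2\theta},\gamma\}$ and for every $\delta>0$,
\begin{align}
\|\phi(t)-\phi_\infty\|_V+\|\sigma(t)-\sigma_\infty\|&\le C(1+t)^{-\lambda},&&t\ge0,\label{rate1}\\
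\|\phi(t)-\phi_\infty\|_{H^2}+\|\mu(t)-\mu_\infty\|&\le C_\delta(1+t)^{-\lambda},&&t\ge\delta.\label{rate2}
\end{align}
If $\phi_0\in W$, one may take $\delta=0$. The constants $C$ and $C_\delta$ depend on the solution but not on $t$.
\end{theorem}

\begin{remark}
In \cite[Theorem 3.1]{CRW} the source satisfies \textbf{(U2)} with $\gamma=1+\rho$, $\rho>0$. The exponent obtained there is $\min\{\frac\theta{1-2\theta},\frac\rho2\}$ in \eqref{rate1}, and half of this for $\mu$. Our $\theta$ can be taken to be theirs (Remark~\ref{same}). Thus Theorem~\ref{main} has a weaker hypothesis and better rates.

Two details of the statement in \cite{CRW} need correction. First, the estimate for $\mu$ is written there for all $t\ge0$. By \eqref{ell}, this is possible only if $\phi_0\in W$. Second, $C$ is said to depend on the data only through norms of $\phi_0,\sigma_0,\phi_\infty$ and the $L^1(0,\infty;H)$ and $L^2(0,\infty;H)$ norms of $u$. To see that this cannot hold, start at an equilibrium and apply a source with compact support in time and nonzero integral. Delaying the source by $T$ changes neither these norms nor the limit, but forces $C\to\infty$ as $T\to\infty$.
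\end{remark}

Existence and uniqueness are given by Proposition~\ref{wp}. We now derive three estimates and then prove convergence. Inequalities involving $D$ or time derivatives are meant for almost every $t$.

\subsection{Uniform-in-time estimates}\label{unif}

\textbf{First estimate.} By \textbf{(F1)}, the function $\widehat\E=\E(\phi,\sigma)+\alpha_6|\Omega|+1$ satisfies
\[
\widehat\E\ge\tfrac12\|\nabla\phi\|^2+\alpha_5\|\phi\|_1+\tfrac12\|\sigma\|^2+1\ge\|\sigma\| .
\]
So \eqref{en} gives $\widehat\E'+D^2\le\|u\|\widehat\E$. Since $u\in L^1(0,\infty;H)$, Gronwall's lemma yields
\begin{equation}\label{bd}
\sup_{t\ge0}\big(\|\phi(t)\|_V+\|\sigma(t)\|\big)+\int_0^\infty D^2\dt\le C .
\end{equation}

\textbf{Second estimate.} By \eqref{growth} and \eqref{bd}, $\|P(\phi)\|_{3/2}\le C$. Hence $\|R\|_{6/5}\le\|P(\phi)\|_{3/2}^{1/2}D\le CD$. By Chebyshev's inequality there is $L$, independent of $t$, such that $|\phi(t)|\le L$ on at least half of $\Omega$. Therefore
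\[
\int_\Omega P(\phi)\dx\ge p:=\tfrac12|\Omega|\min_{[-L,L]}P>0 .
\]
For $w=\sigma-\mu$, the Sobolev--Poincar\'e inequality now gives
\[
p\,|\ov w|\le\Big|\int_\Omega R\dx-\int_\Omega P(\phi)(w-\ov w)\dx\Big|\le CD .
\]
Using Poincar\'e's inequality and \eqref{p1}, we conclude that
\begin{equation}\label{diss}
\|R\|_{6/5}+\|\phi_t\|_{V'}+\|\mu-\ov\sigma\|_V+\|\sigma-\ov\sigma\|_V\le CD .
\end{equation}

\textbf{Third estimate.} Fix $c\in\R$, on which the constants may now depend, and let $g=\|\mu-c\|_V+\|\sigma-c\|_V$. By \eqref{agmon}, \eqref{bd} and \eqref{ell},
\[
\|\phi^4\|_3\le\|\phi\|_6^2\|\phi\|_\infty^2\le C\|\phi\|_{H^2}\le C(1+\|\mu-c\|).
\]
By \eqref{growth} and H\"older's inequality, $\|R+F''(\phi)(\mu-c)\|\le C(1+\|\phi^4\|_3)\,g$. So \eqref{enmu} implies
\begin{equation}\label{mu1}
\ddt\|\mu-c\|^2+\|\phi_t\|^2\le C(1+\|\mu-c\|^2)\,g^2 .
\end{equation}
Thus $\ell=\log(1+\|\mu-c\|^2)$ satisfies $\ell'\le Cg^2$, and clearly $\ell\le g^2$. Integrating from $s$ to $t$ and averaging over $s\in(t-\delta,t)$, we obtain
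\begin{equation}\label{mu2}
\log(1+\|\mu(t)-c\|^2)\le(C+\delta^{-1})\int_{t-\delta}^tg^2\ds,\qquad t\ge\delta>0 .
\end{equation}

\subsection{Proof of Theorem \ref{main}}\label{proof}

Set $m=\ov{\phi_0}+\ov{\sigma_0}+\int_0^\infty\ov u\ds$ and $m_u(t)=\int_t^\infty\ov u\ds$. Adding \eqref{p1} and \eqref{p3} and integrating gives
\begin{equation}\label{mass}
\ov\phi+\ov\sigma+m_u=m .
\end{equation}
We work with the functional
\[
\Upsilon(v)=\int_\Omega\Big(\frac12|\nabla v|^2+F(v)\Big)\dx+\frac{|\Omega|}2(m-\ov v)^2,\qquad v\in V .
\]
Its $L^2$-gradient at $v\in W$ is $\Upsilon'(v)=-\Delta v+F'(v)+\ov v-m$.

Let $k=2\alpha_2+1$. Let $Y$ be the finite-dimensional space spanned by the Neumann eigenfunctions of $-\Delta$ with eigenvalue at most $k$, and let $\Pi$ be the orthogonal projection of $H$ onto $Y$. Expanding in eigenfunctions, we see that
\begin{equation}\label{coer}
\|\nabla v\|^2-\alpha_2\|v\|^2+k\|\Pi v\|^2\ge\tfrac12\|v\|_V^2,\qquad v\in V .
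\end{equation}
Since $F''\ge-\alpha_2$, Taylor's formula then gives, for $v\in W$ and $w\in V$,
\begin{equation}\label{convex}
\Upsilon(w)\ge\Upsilon(v)+(\Upsilon'(v),w-v)+\tfrac14\|w-v\|_V^2-\tfrac k2\|\Pi(w-v)\|^2 .
\end{equation}
The next lemma is deduced from \eqref{convex} in Section~\ref{appLS}. Its hypothesis restricts only the low modes of $v$.

\begin{lemma}[Gradient inequality on a cylinder]\label{LS}
Assume \textbf{(F1)} and \textbf{(F2)}. Let $\phi_\infty\in W$ satisfy $\Upsilon'(\phi_\infty)=0$. There are $\theta\in(0,\frac12)$ and $\beta,C>0$, depending only on $\phi_\infty$, $F$ and $\Omega$, such that
\[
|\Upsilon(v)-\Upsilon(\phi_\infty)|\le C\|\Upsilon'(v)\|^{\frac1{1-\theta}}+\|\Upsilon'(v)\|^2
\]
for every $v\in W$ with $\|\Pi(v-\phi_\infty)\|<\beta$.
\end{lemma}

\textbf{Step 1. A decreasing energy.} By \eqref{mass},
\[
E:=\Upsilon(\phi)+\tfrac12\|\sigma-\ov\sigma\|^2=\E(\phi,\sigma)+|\Omega|\big(\ov\sigma\,m_u+\tfrac12m_u^2\big).
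\]
Since $m_u'=-\ov u$ and $\ov\sigma'=\ov u-\ov R$, identity \eqref{en} becomes
\[
E'+D^2=(u,\sigma-\ov\sigma)-m_u\int_\Omega R\dx .
\]
Let $b(t)=(1+t)^{-1-\gamma}$, so that $\|u\|+|m_u|\le Cb$ by \textbf{(U2)}. By \eqref{diss}, the right-hand side is at most $CbD\le\frac12D^2+C_1b^2$. Hence $E+(C_1+1)\int_t^\infty b^2\ds$ is strictly decreasing. It is bounded below, so it has a limit $E_\infty$. Define
\[
K(t)=E(t)-E_\infty+(C_1+1)\int_t^\infty b^2\ds,\qquad G=D+b .
\]
Then
\begin{equation}\label{K}
K>0,\qquad\lim_{t\to\infty}K(t)=0,\qquad K'\le-\tfrac14G^2 .
\end{equation}
Also, $\Upsilon'(\phi)=\mu-\ov\sigma-m_u$ by \eqref{mass}. So \eqref{diss} gives
\begin{equation}\label{G}
\|\Upsilon'(\phi)\|+\|\sigma-\ov\sigma\|+\|\phi_t\|_{V'}\le CG .
\end{equation}

\textbf{Step 2. One limit point.} Since $G\in L^2(0,\infty)$, there are times $t_n\to\infty$ at which \eqref{diss} holds and $G(t_n)\to0$. Then $\mu(t_n)$ is bounded in $H$, so $\phi(t_n)$ is bounded in $W$ by \eqref{ell}. A subsequence converges to some $\phi_\infty$ weakly in $W$, hence strongly in $V$ and uniformly. By \eqref{G},
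\[
\Upsilon'(\phi_\infty)=0,\qquad\Upsilon(\phi_\infty)=\lim_{n\to\infty}E(t_n)=E_\infty .
\]
With $\sigma_\infty=\mu_\infty:=m-\ov{\phi_\infty}$, the first equality gives \eqref{sta}.

\medskip
\textbf{Step 3. Convergence of the low modes.} Take $\theta$ and $\beta$ from Lemma~\ref{LS}, and set
\[
y(t)=\Pi(\phi(t)-\phi_\infty),\qquad\zeta=\min\Big\{\theta,\frac\gamma{1+2\gamma}\Big\},\qquad\text{so that}\quad\frac\zeta{1-2\zeta}=\lambda .
\]
Suppose that $\|y(t)\|<\beta$. The integral $\int_t^\infty b^2\ds$ is a constant multiple of $b(t)^{(1+2\gamma)/(1+\gamma)}$. So Lemma~\ref{LS} and \eqref{G} give
\[
K\le C\Big(G^{\frac1{1-\theta}}+G^2+G^{\frac{1+2\gamma}{1+\gamma}}\Big).
\]
The smallest of the three exponents is $1/(1-\zeta)$. Thus
\begin{equation}\label{loj}
K^{1-\zeta}\le CG
\end{equation}
if $G\le1$. The same holds if $G>1$, because $K\le K(0)$. As $Y$ is finite-dimensional, \eqref{G}, \eqref{loj} and \eqref{K} now imply
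\begin{equation}\label{length}
\|y'\|\le C\|\phi_t\|_{V'}\le CG\le CK^{\zeta-1}G^2\le-C_2(K^\zeta)' .
\end{equation}
So $\|y\|+C_2K^\zeta$ is nonincreasing as long as $\|y\|<\beta$.

Fix $n$ such that $\|y(t_n)\|+C_2K(t_n)^\zeta<\beta$. By continuity, $\|y(t)\|<\beta$ for all $t\ge t_n$. Integrating \eqref{length} from $t$ to $t_j$ and letting $j\to\infty$, we find $\|y(t)\|\le C_2K(t)^\zeta$. Furthermore, \eqref{K} and \eqref{loj} show that $(K^{2\zeta-1})'$ is bounded below by a positive constant on $(t_n,\infty)$. Hence $K^{1-2\zeta}\le C(1+t)^{-1}$. Since $K\le CK^{2\zeta}$, we arrive at
\begin{equation}\label{decay}
K(t)+\|y(t)\|^2\le C(1+t)^{-2\lambda}
\end{equation}
for $t\ge t_n$. After enlarging $C$, this holds for all $t\ge0$.

\medskip
\textbf{Step 4. Convergence rates.} Inequality \eqref{convex} with $v=\phi_\infty$ and $w=\phi(t)$ gives
\begin{equation}\label{lift}
\tfrac14\|\phi-\phi_\infty\|_V^2+\tfrac12\|\sigma-\ov\sigma\|^2\le K+\tfrac k2\|y\|^2 .
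\end{equation}
By \eqref{mass}, $\ov\sigma-\sigma_\infty=\ov{\phi_\infty}-\ov\phi-m_u$. Since $\lambda\le\gamma$, estimate \eqref{rate1} follows from \eqref{decay}.

Now take $c=\mu_\infty=\sigma_\infty$ in the third estimate. By \eqref{diss}, $g\le C(D+|\ov\sigma-\sigma_\infty|)$, and by \eqref{K}, $\int_t^\infty D^2\ds\le4K(t)$. So \eqref{mu2}, \eqref{decay} and \eqref{rate1} give
\[
\log(1+\|\mu(t)-\mu_\infty\|^2)\le C_\delta(1+t)^{-2\lambda},\qquad t\ge\delta .
\]
This proves \eqref{rate2} for $\mu$. By \eqref{ell}, $\phi$ is then bounded in $W\subset L^\infty(\Omega)$ for $t\ge\delta$. Subtracting the stationary equation from \eqref{p2}, we get
\[
\|\Delta(\phi-\phi_\infty)\|\le\|\mu-\mu_\infty\|+C_\delta\|\phi-\phi_\infty\| ,
\]
which proves \eqref{rate2} for $\phi$. If $\phi_0\in W$, then $\phi\in C([0,1];W)$, so $\delta=0$ is allowed. \qed

\section{Lyapunov Stability with Zero Source}

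Steps 3 and 4 also give the stability result \cite[Theorem 4.1]{CRW}, now for all finite energy data. For $m\in\R$ let $\mathcal Z_m=\{(\phi,\sigma)\in V\times H:\ov\phi+\ov\sigma=m\}$.

\begin{theorem}[Lyapunov stability]
Assume \textbf{(P1)}, \textbf{(P2)}, \textbf{(F1)}, \textbf{(F2)} and $u=0$. Let $(\phi^*,\sigma^*)$ be a local minimizer of $\E$ on $\mathcal Z_m$. For a weak solution starting in $\mathcal Z_m$, set $a(t)=\|\phi(t)-\phi^*\|_V+\|\sigma(t)-\sigma^*\|$. For every $\epsilon>0$ there is $\eta>0$ such that $a(0)\le\eta$ implies $a(t)<\epsilon$ for all $t\ge0$.
\end{theorem}

\begin{proof}
On $\mathcal Z_m$ we have $\E=\Upsilon(\phi)+\frac12\|\sigma-\ov\sigma\|^2$. So $\sigma^*$ is constant and $\phi^*$ is a local minimizer of $\Upsilon$. By elliptic regularity, $\phi^*\in W$ and $\Upsilon'(\phi^*)=0$. Apply Lemma~\ref{LS} at $\phi^*$. We may assume that $\epsilon$ is smaller than $1$, than $\beta$ and than the radius of minimality, and that $\eta<\epsilon$. The constants in \eqref{bd} and \eqref{diss} are then independent of $\eta$.

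Let $[0,T)$ be the maximal interval on which $a<\epsilon$. On it, $K=\E(\phi,\sigma)-\E(\phi^*,\sigma^*)$ satisfies $K\ge0$ and $K'=-D^2$. Put $y=\Pi(\phi-\phi^*)$. While $K>0$, the derivation of \eqref{length}, with $G=D$ and $\zeta=\theta$, shows that $\|y\|+C_2K^\theta$ is nonincreasing. If $K$ reaches zero, then $D=0$ and $y$ is constant on the rest of the interval. In either case \eqref{lift} yields
\[
a(t)^2\le C\big(K(0)+\eta^2+K(0)^{2\theta}\big),\qquad 0\le t<T .
\]
Since $\E$ is continuous, the right-hand side is at most $\epsilon^2/4$ for small $\eta$. Hence $T=\infty$.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{LS}}\label{appLS}

We use two classical theorems.
\begin{itemize}
\item[(A)] \emph{\L ojasiewicz inequality} \cite{Loj}. If $h$ is real analytic near a point $\xi_0$ of a finite-dimensional Euclidean space, there are $\theta\in(0,\frac12)$ and $C>0$ such that $|h(\xi)-h(\xi_0)|^{1-\theta}\le C\|\nabla h(\xi)\|$ near $\xi_0$.
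\item[(B)] \emph{Analytic inverse function theorem} \cite[Chapter 4]{BT}. A real analytic map between Banach spaces whose derivative at a point is an isomorphism has a real analytic local inverse there.
\end{itemize}
Note that $m=\ov{\phi_\infty}+\ov{F'(\phi_\infty)}$ is determined by $\phi_\infty$. For $\xi\in Y$ let
\[
J_\xi(v)=\Upsilon(v)+\tfrac k2\|\Pi v-\xi\|^2,\qquad\text{so that}\quad J_\xi'(v)=\Upsilon'(v)+k\Pi v-k\xi .
\]
By \eqref{convex}, $J_\xi$ is uniformly convex:
\begin{equation}\label{Jconv}
J_\xi(w)\ge J_\xi(v)+(J_\xi'(v),w-v)+\tfrac14\|w-v\|_V^2,\qquad v,w\in W .
\end{equation}

Since $F$ is analytic and $W\subset C(\ov\Omega)$, the maps $\Upsilon:W\to\R$ and $\Upsilon'+k\Pi:W\to H$ are analytic. The derivative of the second one at $\phi_\infty$ is
\[
w\mapsto-\Delta w+F''(\phi_\infty)w+\ov w+k\Pi w .
\]
It is coercive on $V$ by \eqref{coer}. By the Lax--Milgram lemma and elliptic regularity, it is an isomorphism from $W$ onto $H$. So (B) provides an analytic map $\Phi$, from a neighborhood of $\xi_0=\Pi\phi_\infty$ in $Y$ into $W$, with $\Phi(\xi_0)=\phi_\infty$ and $J_\xi'(\Phi(\xi))=0$. The function $h(\xi)=J_\xi(\Phi(\xi))$ is analytic, and
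\[
h(\xi_0)=\Upsilon(\phi_\infty),\qquad\nabla h(\xi)=k(\xi-\Pi\Phi(\xi)).
\]
Choose $\beta$ so that $\Phi$ is defined and (A) holds for $\|\xi-\xi_0\|<\beta$.

Given $v$ as in the lemma, take $\xi=\Pi v$ and $z=v-\Phi(\xi)$. Then $J_\xi(v)=\Upsilon(v)$ and $J_\xi'(v)=\Upsilon'(v)$. Applying \eqref{Jconv} to $v$ and $\Phi(\xi)$ in both orders gives
\[
\tfrac14\|z\|_V^2\le\Upsilon(v)-h(\xi)\le(\Upsilon'(v),z)-\tfrac14\|z\|_V^2 .
\]
Hence $\|z\|_V\le2\|\Upsilon'(v)\|$, and
\[
0\le\Upsilon(v)-h(\xi)\le\|\Upsilon'(v)\|^2,\qquad\|\nabla h(\xi)\|=k\|\Pi z\|\le2k\|\Upsilon'(v)\| .
\]
Together with (A), these two bounds prove the lemma. \qed

\begin{remark}\label{same}
We have $\Upsilon'(\Phi(\xi))=\nabla h(\xi)$ and $h(\xi)-\Upsilon(\Phi(\xi))=\|\nabla h(\xi)\|^2/(2k)$. Therefore, if $|\Upsilon(v)-\Upsilon(\phi_\infty)|^{1-\theta}\le C\|\Upsilon'(v)\|_{V'}$ near $\phi_\infty$ for some $\theta\in(0,\frac12)$, as in \cite{CRW}, then $h$ satisfies (A) with the same $\theta$.
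\end{remark}

\subsection{Proof of Proposition \ref{wp}}\label{appwp}

The argument is standard and follows \cite{FGR}. Fix $T>0$. By \eqref{agmon} and interpolation,
\begin{equation}\label{GN}
\|v\|_\infty+\|\nabla v\|_3\le C\|v\|_V^{3/4}\|v\|_{H^3}^{1/4}.
\end{equation}

\textbf{Existence.} Let $\Pi_n$ be the orthogonal projection onto the first $n$ Neumann eigenfunctions. In its range we solve the ordinary differential system
\[
\partial_t\phi_n=\Delta\mu_n+\Pi_nR_n,\qquad\mu_n=-\Delta\phi_n+\Pi_nF'(\phi_n),\qquad\partial_t\sigma_n=\Delta\sigma_n+\Pi_n(u-R_n),
\]
with $R_n=P(\phi_n)(\sigma_n-\mu_n)$ and initial data $\Pi_n\phi_0$, $\Pi_n\sigma_0$. Its solutions satisfy \eqref{ell}, \eqref{en} and \eqref{enmu}. The first and third estimates of Section~\ref{unif} use only these relations and, on $[0,T]$, only \textbf{(P1)}, \textbf{(F1)} and \textbf{(U1)}. They therefore hold on $[0,T]$ uniformly in $n$.

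By the first estimate, the solution exists on $[0,T]$ and $(\phi_n,\sigma_n)$ is bounded in $L^\infty(0,T;V\times H)$. Since $\ov{\mu_n}=\ov{F'(\phi_n)}$ is bounded, $\mu_n$ and $\sigma_n$ are bounded in $L^2(0,T;V)$. Thus $R_n$ is bounded in $L^2(0,T;L^{6/5}(\Omega))$, and $\partial_t\phi_n,\partial_t\sigma_n$ are bounded in $L^2(0,T;V')$. By \eqref{GN},
\[
\|\nabla\Delta\phi_n\|\le\|\nabla\mu_n\|+\|F''(\phi_n)\nabla\phi_n\|\le\|\nabla\mu_n\|+C\big(1+\|\phi_n\|_{H^3}^{(r-2)/4}\big).
\]
As $r<6$, it follows that $\phi_n$ is bounded in $L^2(0,T;H^3(\Omega))$. Finally, \eqref{mu2}, \eqref{mu1} and \eqref{ell}, with $c=0$, bound $\phi_n$ in $L^\infty(\delta,T;W)\cap H^1(\delta,T;H)$ for every $\delta>0$. If $\phi_0\in W$, then $\mu_n(0)$ is bounded in $H$, and Gronwall's lemma in \eqref{mu1} allows $\delta=0$.

Pass to weak limits $(\phi,\mu,\sigma)$ along a subsequence. By the Aubin--Lions lemma we may assume that $\phi_n(t)\to\phi(t)$ uniformly on $\Omega$ for almost every $t$. By dominated convergence in time, $P(\phi_n)\to P(\phi)$ and $F'(\phi_n)\to F'(\phi)$ in $L^2(0,T;L^{6/5}(\Omega))$. Since $\sigma_n-\mu_n$ converges weakly in $L^2(0,T;L^6(\Omega))$, the limit is a weak solution.

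\medskip
\textbf{The identities.} The Lions--Magenes lemma gives $(\phi,\sigma)\in C([0,T];V\times H)$. On $(\delta,T)$ the function $\phi$ is bounded and $\phi_t\in L^2(\delta,T;H)$. Testing \eqref{p1} with $\mu$ and \eqref{p3} with $\sigma$ is therefore legitimate and gives \eqref{en}. Next, $\Delta\mu=\phi_t-R$ shows that $\mu\in L^2(\delta,T;W)$, while $\mu_t=-\Delta\phi_t+F''(\phi)\phi_t\in L^2(\delta,T;W')$. The Lions--Magenes lemma now gives \eqref{enmu} and $\mu\in C([\delta,T];H)$. By \eqref{agmon}, $\phi\in C([\delta,T];C(\ov\Omega))$, so \eqref{p2} yields $\phi\in C([\delta,T];W)$.

\medskip
\textbf{Uniqueness.} Consider two weak solutions with the same data, indexed by $1$ and $2$, and let $\phi,\mu,\sigma,R$ denote the differences. By \eqref{growth} and H\"older's inequality,
\[
\|\mu\|_{V'}\le C\|\phi\|_V,\qquad(\mu,\phi)\ge\|\phi\|_V^2-(1+\alpha_2)\|\phi\|_V\|\phi\|_{V'} .
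\]
Write $R=P(\phi_1)(\sigma-\mu)+(P(\phi_1)-P(\phi_2))(\sigma_2-\mu_2)$. By \eqref{GN}, multiplication by $P(\phi_1)$ on $V$, and hence on $V'$, has norm at most
\[
C\big(\|P(\phi_1)\|_\infty+\|P'(\phi_1)\|_\infty\|\nabla\phi_1\|_3\big)\le C(1+\|\phi_1\|_{H^3}).
\]
By \textbf{(P1)}, the second term of $R$ has $L^{6/5}$ norm at most $C\|\phi\|_6\|\sigma_2-\mu_2\|_6$. Testing the difference equations with $(I-\Delta)^{-1}\phi$ and $(I-\Delta)^{-1}\sigma$, we obtain
\[
\frac12\ddt\big(\|\phi\|_{V'}^2+\|\sigma\|_{V'}^2\big)+\|\phi\|_V^2+\|\sigma\|^2\le\Lambda\,(\|\phi\|_V+\|\sigma\|)(\|\phi\|_{V'}+\|\sigma\|_{V'}),
\]
where $\Lambda=C(1+\|\phi_1\|_{H^3}+\|\sigma_2-\mu_2\|_V)\in L^2(0,T)$. Young's inequality and Gronwall's lemma give $\phi=\sigma=0$. Since $T$ is arbitrary, the proof is complete. \qed

\end{document}
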